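\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{ucvn}{Convention}
\newtheorem*{urmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ka}{\kappa}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[A short proof of homotopical rigidity]{A short proof of homotopical
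rigidity for spheres\\ immersed in space forms of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58D10. Secondary: 53C42, 53C24.}
\keywords{Gauss map; hypersurfaces; immersions; principal curvatures;
rigidity; support function}

\begin{abstract}
Let $M^{n+1}$ ($n\ge2$) be a space form of curvature $-\ka^2\le0$, and $I$ an
interval which overlaps or is disjoint from $[-\ka,\ka]$. P.~Z\"uhlke
expressed the homotopy groups of the space of immersions $\Ss^n\to M$ with
principal curvatures in $I$ in terms of $\Diff_+(\Ss^n)$ and $\pi_1(M)$.

We give a short proof of his theorem. When $M$ is simply-connected, a Gauss
map splits off $\Diff_+(\Ss^n)$ as a factor. The other factor is an explicit
subset of a vector space, and it is contractible because it is either convex
or a truncated convex cone. In particular, the weak homotopy equivalence in
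the theorem is a homotopy equivalence for all such $I$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\begin{ucvn}
We fix an integer $n\ge2$. Manifolds are smooth, connected and oriented, and
space forms are complete. Maps between manifolds are smooth, and spaces of
such maps carry the $C^\infty$-topology.
\end{ucvn}

\subsection*{Motivation}
A closed hypersurface of $\E^{n+1}$ with positive principal curvatures can be
parametrized by its unit normal. Two hypersurfaces so parametrized can be
averaged pointwise, and bounds on the radii of curvature survive the
averaging. Thus all of the topology of the space of such immersions comes from
the choice of parametrization.

P.~Z\"uhlke \cite{Z1} showed that the same conclusion holds in hyperbolic
space, even for certain classes of nonconvex and self-intersecting
hypersurfaces. We show that it holds for nearly the same reason.

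\subsection*{Summary of results}
For a Riemannian manifold $M^{n+1}$ and an interval $I$, let $\cF(M;I)$ be the
space of immersions $\Ss^n\to M$ all of whose principal curvatures belong to
$I$. Write $\Diff_+(\Ss^n)$ for the orientation-preserving subgroup of
$\Diff(\Ss^n)$. Two intervals \emph{overlap} if they meet and neither is a
subset of the other. The result to be proved is the following.

\begin{thm}[Z\"uhlke, {\cite[Thm.~0.1]{Z1}}]\label{T:main}
Suppose that $M^{n+1}$ is a space form of curvature $-\ka^2$, $\ka\ge0$, and
that the interval $I$ overlaps $[-\ka,\ka]$ or is disjoint from it. For any
$f_0\in\cF(M;I)$, the map
\[
  \Psi\colon\Diff_+(\Ss^n)\to\cF(M;I),\qquad g\mapsto f_0\circ g,
\]
induces a bijection on $\pi_0$ and isomorphisms on $\pi_i$ for $i\ge2$.
Moreover, if $\pi\colon\tilde M\to M$ is the universal cover and
$\Pi(\tilde f)=\pi\circ\tilde f$, then there is an exact sequence
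\[
  1\longrightarrow\pi_1(\Diff_+(\Ss^n))\cong\pi_1(\cF(\tilde M;I))
  \xrightarrow{\ \Pi_*\ }\pi_1(\cF(M;I))\longrightarrow\pi_1(M)
  \longrightarrow1.
\]
\end{thm}

It follows by covering space theory from a more precise statement.

\begin{thm}\label{T:product}
Assume in addition that $M$ is simply-connected. Then there exist a
contractible space $\cS$, a point $s_0\in\cS$ and a homeomorphism
\[
  h\colon\cS\times\Diff_+(\Ss^n)\to\cF(M;I)\quad\text{with}\quad
  h(s_0,g)=f_0\circ g.
\]
In particular, $\Psi$ is a homotopy equivalence.
\end{thm}

For overlapping intervals which are not open, \cite{Z1} gives only a weak
homotopy equivalence.

The space $\cS$ consists of the hypersurfaces whose Gauss map is the identity.
Instead of deforming immersions and following their curvatures, we write $\cS$
down as a subset of a vector space. Up to the sign of $I$, there are two
cases. If $I$ lies to the right of $\ka$, then $\cS$ is convex; this covers
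euclidean and hyperbolic space at once. If $\ka\in I$, then the curvature
condition bounds an expression which is homogeneous of degree two, so that a
rescaling carries a convex cone containing $\cS$ into $\cS$.

\subsection*{Related results}
That the hypersurfaces considered here must be spheres goes back to
J.~Hadamard \cite{Had} and S.~Alexander \cite{Ale}. The only earlier proof of
Theorem~\ref{T:main} known to us is the original one; a spherical counterpart
appears in \cite{Z2}. From \cite{Z1} we keep the choice of the two Gauss maps
and the passage to the universal cover. The idea of interpolating linearly in
the half-space model is also taken from there \cite[Props.~2.5 and~4.3]{Z1},
and \S\ref{S:convex} recasts it as a convexity statement, which makes the
computation of covariant derivatives along a homotopy unnecessary.

The main departure is in the overlapping case. In \cite[Prop.~3.5]{Z1}, a
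compact family of hypersurfaces is pushed to the ideal boundary by the normal
flow while being shrunk by euclidean homotheties of the ball model. One has to
control the curvatures uniformly in the limit, and then to repair basepoints.
Our rescaling is the same normal flow, but it is run for a finite, explicit
time, and no limit or estimate of curvatures near infinity is involved.

The coordinates which allow this are not new. Lemmas~\ref{L:coordinates} and
\ref{L:derivatives} are a form of C.~Epstein's description of hypersurfaces as
envelopes of horospheres \cite{Ep1,Ep2}, and formula \eqref{E:QA} is due to
Espinar, G\'alvez and Mira \cite{EGM}; see also \cite{BEQ}. The addition we
use is, for the opposite normal, the harmonic sum of Gallego, Solanes and
Teufel \cite{GST}. It was developed by Li and Xu \cite{LX}, who also relate it
to euclidean support functions. The convexity of the cone in
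\S\ref{S:horospheres} is familiar in conformal geometry (cf.~\cite{Via}), and
the term ``hedgehog'' comes from \cite{LLR}. What we add is the use of these
tools to contract $\cS$. None of the results just cited is assumed below.

\subsection*{Outline of the sections}
In \S\ref{S:basic}, Theorem~\ref{T:product} is reduced to finding a Gauss map
with a contractible fiber. One is provided in \S\ref{S:convex} for disjoint
intervals, and in \S\ref{S:horospheres} for overlapping ones. Both theorems
are deduced in \S\ref{S:space}.

\section{Terminology and a splitting lemma}\label{S:basic}

The euclidean inner product is written $x\cdot x'$, and
$T_p\Ss^n=p^\perp\subset\R^{n+1}$. Scalars are identified with multiples of
the identity operator. For an interval $J$, we write $J>a$ if all elements of
$J$ exceed $a$, and $B\in J$ if all eigenvalues of the operator $B$ lie in
$J$. When $B$ is symmetric, the latter means that $Bv\cdot v\in J$ for every
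unit vector $v$. Recall that a local diffeomorphism $\Ss^n\to\Ss^n$ is a
covering map, hence a diffeomorphism, because $n\ge2$.

All computations with orientations can be avoided by carrying the normal along
with the immersion.

\begin{dfn}
A \emph{cooriented immersion} is a pair $(f,\nu)$, where $f\colon\Ss^n\to M$
is an immersion and $\nu$ is a unit normal field along $f$. Its \emph{shape
operator} $A$ is defined by $\nabla_v\nu=df(Av)$. Let $\cP(M;I)$ be the space
of cooriented immersions with $A\in I$ at every point. The group
$\Diff(\Ss^n)$ acts on it by $(f,\nu)g=(f\circ g,\nu\circ g)$.
\end{dfn}

The orientations of $\Ss^n$ and $M$ single out a unit normal $\nu_f$ for each
immersion $f$. With the sign convention of \cite{Z1}, the principal curvatures
of $f$ are the eigenvalues of the shape operator of $(f,-\nu_f)$. Every
cooriented immersion has the form $(f,\pm\nu_f)$, and the sign is locally
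constant on $\cP(M;I)$. Hence $f\mapsto(f,-\nu_f)$ identifies $\cF(M;I)$ with
an open and closed subspace of $\cP(M;I)$. Since
$\nu_{f\circ g}=\deg(g)\,\nu_f\circ g$, for $f_0\in\cF(M;I)$ we have
\begin{equation}\label{E:coset}
  f_0\,g\in\cF(M;I)\iff g\in\Diff_+(\Ss^n).
\end{equation}

\begin{dfn}
A \emph{good Gauss map} is a continuous map
$\gamma\colon\cP(M;I)\to\Diff(\Ss^n)$ such that $\gamma(xg)=\gamma(x)\circ g$
for all $x$ and $g$, and whose \emph{slice} $\cS=\gamma^{-1}(\id)$ is
contractible.
\end{dfn}

\begin{lem}\label{L:splitting}
If $\cP(M;I)$ or $\cP(M;-I)$ has a good Gauss map, then the conclusion of
Theorem~\ref{T:product} holds for every $f_0\in\cF(M;I)$.
\end{lem}

\begin{proof}
The two spaces are equivariantly homeomorphic via $(f,\nu)\mapsto(f,-\nu)$, so
let $\gamma$ be a good Gauss map on $\cP(M;I)$. Put $g_0=\gamma(f_0)$ and
$s_0=f_0\,g_0^{-1}\in\cS$. The map
\[
  h\colon\cS\times\Diff(\Ss^n)\to\cP(M;I),\qquad h(s,g)=s\,g_0\,g,
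\]
is a homeomorphism, with inverse
$x\mapsto\big(x\,\gamma(x)^{-1},\,g_0^{-1}\gamma(x)\big)$, and
$h(s_0,g)=f_0\,g$. As $\cS$ is connected and $\cF(M;I)$ is open and closed,
whether $h(s,g)$ lies in $\cF(M;I)$ does not depend on $s$. By
\eqref{E:coset}, it does so exactly when $g\in\Diff_+(\Ss^n)$.
\end{proof}

Both of our slices will be realized inside the following space.

\begin{dfn}
A \emph{hedgehog} is a map $y\colon\Ss^n\to\R^{n+1}$ such that
$p\cdot dy_p(v)=0$ for all $p\in\Ss^n$ and $v\in p^\perp$. Hedgehogs form a
vector space $\cV$.
\end{dfn}

For $y\in\cV$, the derivative $dy_p$ is an operator on $p^\perp$. It is
symmetric: the $1$-form $\sum p_i\,dy_i$ vanishes, hence so does its
differential $\sum dp_i\wedge dy_i$, whose value on $(v,v')$ is
$v\cdot dy_p(v')-v'\cdot dy_p(v)$.

\section{Hypersurfaces which bend more than horospheres}\label{S:convex}

For every $\ka\ge0$, the simply-connected space form of curvature $-\ka^2$ is
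\[
  M=\{x\in\R^{n+1}:w(x)>0\}\ \text{ with the metric }\ w^{-2}|dx|^2,
  \qquad\text{where}\quad w(x)=1+\ka x_{n+1}.
\]
This is $\E^{n+1}$ if $\ka=0$, and a half-space model otherwise. In terms of
the euclidean derivative $D$ and gradient, its Levi-Civita connection is
\[
  \nabla_XY=D_XY-w^{-1}\big(dw(X)\,Y+dw(Y)\,X-(X\cdot Y)\grad w\big).
\]
Given a cooriented immersion $(f,\nu)$, write $\nu=w(f)N$, so that
$N\colon\Ss^n\to\Ss^n$ is a euclidean unit normal of $f$. Taking $X=df(v)$ and
$Y=\nu$ above gives $\nabla_v\nu=w(f)\,dN(v)-\ka N_{n+1}\,df(v)$, that is,
\begin{equation}\label{E:flat}
  w(f)\,dN=df\circ(A+\ka N_{n+1}).
\end{equation}

\begin{prp}\label{P:convex}
If $I>\ka$ is a nonempty interval, then $(f,\nu)\mapsto N$ is a good Gauss map
on $\cP(M;I)$.
\end{prp}

\begin{proof}
The eigenvalues of $A+\ka N_{n+1}$ are positive. By \eqref{E:flat}, $N$ is a
local diffeomorphism, hence a diffeomorphism. Continuity and equivariance are
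clear.

For $p\in\Ss^n$, consider the interval
$J_p=\{(k+\ka p_{n+1})^{-1}:k\in I\}\subset(0,\infty)$, and let
\[
  \cC=\Big\{f\in\cV:\ w(f(p))>0\ \text{ and }\ \frac{df_p}{w(f(p))}\in J_p
  \ \text{ for all }p\Big\}.
\]
If $(f,\nu)$ lies in the slice, then $N(p)=p$. So $f\in\cV$, and
\eqref{E:flat} becomes
\[
  \frac{df_p}{w(f(p))}=(A_p+\ka p_{n+1})^{-1},
\]
whence $f\in\cC$. Conversely, any $f\in\cC$ is an immersion into $M$ with unit
normal $\nu(p)=w(f(p))\,p$, and the same formula shows that $A\in I$. Thus the
slice is homeomorphic to $\cC$.

The set $\cC$ contains $p\mapsto p/\mu$ for any $\mu\in I$. A hedgehog $f$
belongs to $\cC$ if and only if, for all $p$ and all unit $v\in p^\perp$, the
point
\[
  \big(w(f(p)),\ df_p(v)\cdot v\big)\quad\text{lies in the sector}\quad
  \{(a,b)\in\R^2:a>0,\ b/a\in J_p\}.
\]
The point is an affine function of $f$ and the sector is convex. Hence $\cC$
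is convex, and so contractible.
\end{proof}

\section{Hypersurfaces of $\Hh^{n+1}$ as envelopes of
horospheres}\label{S:horospheres}

In this section $\ka=1$. Give $\R^{n+1}\times\R$ the Lorentz product
$\gen{(x,a),(x',a')}=x\cdot x'-aa'$, and let $\Hh^{n+1}$ be the sheet of
$\{\gen{z,z}=-1\}$ on which the last coordinate is positive. Its unit tangent
bundle $U\Hh^{n+1}$ consists of the pairs $(z,\nu)$ with $z\in\Hh^{n+1}$,
$\gen{z,\nu}=0$ and $\gen{\nu,\nu}=1$.

\begin{lem}\label{L:coordinates}
The formulas
\begin{equation}\label{E:coordinates}
  u=\xi\cdot y,\qquad t=\frac{1+|y|^2}{2u},\qquad
  z=t\,(\xi,1)-(y,0),\qquad z+\nu=\frac{(\xi,1)}{u}
\end{equation}
define a diffeomorphism $(\xi,y)\mapsto(z,\nu)$ from
$\{(\xi,y)\in\Ss^n\times\R^{n+1}:\xi\cdot y>0\}$ onto $U\Hh^{n+1}$.
\end{lem}

\begin{proof}
Given $z\in\Hh^{n+1}$, the pair $(z,\nu)$ lies in $U\Hh^{n+1}$ if and only if
$\ell=z+\nu$ is null and $\gen{\ell,z}=-1$. Such an $\ell$ has positive last
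coordinate. So we can write, uniquely and smoothly, first $\ell=(\xi,1)/u$
with $\xi\in\Ss^n$ and $u>0$, and then $z=t(\xi,1)-(y,0)$. For any vectors of
this form,
\[
  \gen{\ell,z}=-\frac{\xi\cdot y}{u}\qquad\text{and}\qquad
  \gen{z,z}=|y|^2-2t\,\xi\cdot y .
\]
Both equal $-1$ exactly when the first two formulas in \eqref{E:coordinates}
hold, and these force $t>0$.
\end{proof}

A map $(f,\nu)\colon\Ss^n\to U\Hh^{n+1}$ is therefore the same as a pair of
maps $(\xi,y)$ with $u=\xi\cdot y>0$. Geometrically, $\xi$ is the endpoint of
the geodesic ray in the direction of $\nu$. We continue to write $\ell=f+\nu$.

\begin{dfn}
For $y\in\cV$, put $u(p)=p\cdot y(p)$ and let $Q(y)$ be the field of symmetric
operators
\[
  Q(y)=2u\,dy-|y|^2 .
\]
\end{dfn}

\begin{lem}\label{L:derivatives}
Let $(f,\nu)\colon\Ss^n\to U\Hh^{n+1}$ be any map, with coordinates $(\xi,y)$.
Then $\gen{df,\nu}=0$ if and only if $\xi\cdot dy=0$. In that case:
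\begin{enumerate}
  \item[(a)] $d\ell$ and $d\xi$ have the same kernel.
  \item[(b)] If $\xi=\id$, then $y\in\cV$ and $2\,df=d\ell\circ(1-Q(y))$.
  \item[(c)] If $f$ is an immersion, then $d\ell=df\circ(1+A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Differentiate \eqref{E:coordinates} and discard multiples of $\ell$:
\begin{equation}\label{E:mod}
  u\,d\ell\equiv(d\xi,0),\qquad df\equiv(t\,d\xi-dy,\,0)\pmod{\ell}.
\end{equation}
Since $\gen{df,f}=0$, $\gen{\ell,\ell}=0$ and $\xi\cdot d\xi=0$, it follows
that $\gen{df,\nu}=\gen{df,\ell}=-(\xi\cdot dy)/u$. This proves the first
assertion.

Assume now that $\gen{df,\ell}=0$. Differentiating $\gen{\ell,f}=-1$ gives
$\gen{d\ell,f}=0$. Thus the values of $df$ and $d\ell$ lie in $f^\perp$, while
$\ell$ does not, so any congruence modulo $\ell$ between these values is an
equality. Part (a) now follows from the first congruence in \eqref{E:mod}, as
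$(d\xi(v),0)$ is a multiple of $\ell$ only if it is zero. If $\xi=\id$, then
$y\in\cV$, and the two congruences together yield
\[
  df=u\,d\ell\circ(t-dy),\qquad\text{where}\quad
  2u\,(t-dy)=1+|y|^2-2u\,dy=1-Q(y).
\]
This is (b). Finally, $d\nu=d\ell-df$ takes values in $f^\perp$, the tangent
space of $\Hh^{n+1}$. So $d\nu=\nabla\nu=df\circ A$, which is (c).
\end{proof}

\begin{prp}\label{P:cone}
Let $I>-1$ be an interval containing $1$ and some number greater than $1$.
Then $(f,\nu)\mapsto\xi$ is a good Gauss map on $\cP(\Hh^{n+1};I)$.
\end{prp}

\begin{proof}
Since $I>-1$, the operator $1+A$ is invertible. By
Lemma~\ref{L:derivatives}\,(c) and (a), $\xi$ is a local diffeomorphism, hence
a diffeomorphism. Continuity and equivariance are clear.

\smallskip
\emph{The slice.} Let $J\subset(-\infty,1)$ be the image of $I$ under the
increasing map $k\mapsto1-2/(1+k)$, and let
\[
  \cU=\{y\in\cV:\ u>0\ \text{ and }\ Q(y)\in J\ \text{ everywhere}\}.
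\]
For a cooriented immersion with $\xi=\id$, parts (b) and (c) of the lemma give
$(1+A)(1-Q(y))=2$, or
\begin{equation}\label{E:QA}
  Q(y)=1-2(1+A)^{-1}.
\end{equation}
So the coordinate $y$ of an element of the slice lies in $\cU$. Conversely, if
$y\in\cU$, then the map $(f,\nu)$ with coordinates $(\id,y)$ satisfies
$\gen{df,\nu}=0$. Moreover $d\ell$ is injective by (a) and $1-Q(y)$ is
invertible, so $f$ is an immersion by (b). By \eqref{E:QA}, $A\in I$. Thus the
slice is homeomorphic to $\cU$.

\smallskip
\emph{A convex cone containing it.} The interval $J$ contains $0$ and a
positive number. Hence the set $\hat J$ of positive multiples of its elements
is $\R$ or $[0,\infty)$, and $\hat J\cap[-\varepsilon,\varepsilon]\subset J$
for some $\varepsilon>0$. Let
\[
  \cK=\{y\in\cV:\ u>0\ \text{ and }\ Q(y)\in\hat J\ \text{ everywhere}\}
  \supset\cU .
\]
This set contains $p\mapsto p$, and it is convex. That is evident if
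$\hat J=\R$. Otherwise the condition on $Q(y)$ reads
\[
  2\,dy_p(v)\cdot v\ \ge\ \frac{|y(p)|^2}{u(p)}
  =\max_{a\in\R^{n+1}}\big(2a\cdot y(p)-|a|^2u(p)\big)
  \qquad(p\in\Ss^n,\ v\in p^\perp,\ |v|=1),
\]
which is a family of linear inequalities in $y$.

\smallskip
\emph{The contraction.} Note that $Q(cy)=c^2Q(y)$. As $0\in J$, the set $\cU$
is stable under multiplication by any $c\in(0,1]$. Let $m(y)$ be the maximum
over $\Ss^n$ of the operator norm of $Q(y)$, and put
\[
  r(y)=\frac{y}{\sqrt{1+m(y)/\varepsilon}} .
\]
Then $r$ is continuous and $m(r(y))<\varepsilon$, so $r$ maps $\cK$ into
$\cU$. For $y\in\cU$, the segment from $y$ to $r(y)$ stays in $\cU$. The
identity of $\cU$ is therefore homotopic to the composition
$\cU\hookrightarrow\cK\xrightarrow{\,r\,}\cU$, which is null-homotopic because
$\cK$ is convex.
\end{proof}

\begin{urmk}
Although it was not needed, here is the translation into the language of
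\cite{EGM,BEQ}. The horospherical metric of the hypersurface is $u^{-2}$ times
the round metric, and for $n\ge3$ its Schouten endomorphism is $\frac12Q(y)$.
Multiplying $y$ by $e^{-s}$ moves the hypersurface a distance $s$ along $\nu$.
\end{urmk}

\section{Hypersurfaces of arbitrary space forms of nonpositive
curvature}\label{S:space}

\begin{proof}[Proof of Theorem~\ref{T:product}]
The interval $I$ is nonempty, since $f_0$ exists. By hypothesis it has an
element outside $[-\ka,\ka]$ and does not contain $[-\ka,\ka]$. In view of
Lemma~\ref{L:splitting}, it suffices to find a good Gauss map, and we may
replace $I$ by $-I$ so that this element is greater than $\ka$. Then $I>-\ka$.
If $\ka\notin I$, then $I>\ka$ and Proposition~\ref{P:convex} applies. If
$\ka\in I$, then $\ka>0$, and Proposition~\ref{P:cone} applies after rescaling
the metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
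Write $\cF=\cF(M;I)$ and $\tilde\cF=\cF(\tilde M;I)$, let
$\Gamma\cong\pi_1(M)$ be the deck group of $\pi$, and fix $p_0\in\Ss^n$. The
sphere is simply-connected and $\pi$ is an orientation-preserving local
isometry. So each $f\in\cF$ has exactly one lift taking $p_0$ to a prescribed
point above $f(p_0)$; this lift lies in $\tilde\cF$, and depends continuously
on $f$ and on that point. In other words, $\Pi\colon\tilde\cF\to\cF$ is the
pull-back of $\pi$ under $f\mapsto f(p_0)$. It is thus a principal covering
with group $\Gamma$. Consequently $\Pi$ induces isomorphisms on $\pi_i$ for
$i\ge2$, and the sequence
\[
  1\longrightarrow\pi_1(\tilde\cF)\xrightarrow{\ \Pi_*\ }\pi_1(\cF)
  \longrightarrow\Gamma\longrightarrow\pi_0(\tilde\cF)
  \longrightarrow\pi_0(\cF)
\]
is exact.

Now $\Gamma$ is contained in the group of orientation-preserving isometries of
$\tilde M$, which is path-connected and acts continuously on $\tilde\cF$.
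Hence each fiber of $\Pi$ lies in a single path-component of $\tilde\cF$. It
follows that $\pi_1(\cF)\to\Gamma$ is onto and, by path lifting, that $\Pi$
induces a bijection on $\pi_0$.

Finally, let $\tilde f_0$ be a lift of $f_0$. Then $\Psi=\Pi\circ\tilde\Psi$,
where $\tilde\Psi(g)=\tilde f_0\circ g$, and $\tilde\Psi$ is a homotopy
equivalence by Theorem~\ref{T:product}. This gives all of the assertions.
\end{proof}

\end{document}
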